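\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Trep}{\operatorname{Trep}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}

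\begin{document}

\title{Derived specialization of tensor representations of $\q(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the specialization functor $\Gamma_n$ from tensor representations of the queer Lie superalgebra $\q(\infty)$ to finite-dimensional $\q(n)$-modules. For every $n$ and every simple object we find the composition factors of all right derived functors of $\Gamma_n$. The total cohomology is multiplicity free, and a cap diagram rule gives the degree of each factor. We deduce the $\q(n)$-composition factors of the Ext-groups between simple modules taken over the copy of $\q(\infty)$ complementary to $\q(n)$. For $n=0$ this is the Koszulity theorem and the Ext formula of Grantcharov and Serganova. We also find the optimal range in which $\Gamma_n$ is exact.

\medskip
\noindent 2020 MSC: 17B65, 17B10, 17B56, 05E05.

\noindent Keywords and phrases: queer superalgebras, tensor representations, Littlewood complexes, cap diagrams.
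\end{abstract}

\maketitle

\section{Introduction}

The tensor modules over each of the Lie algebras $\mathfrak{gl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ form a Koszul category, see \cite{DPS}, \cite{SS1}. These categories are related to the classical groups of finite rank by specialization functors, which are exact only on one side. Sam, Snowden and Weyman \cite{SSW} computed the derived functors on simple objects. The outcome resembles Bott's theorem: the total cohomology is either zero or a simple module, and a modification rule gives this module and its degree. Similar computations for spinor and oscillator representations and for symmetric groups are in \cite{SS2} and \cite{R}.

The category $\Trep\q(\infty)$ was introduced by Grantcharov and Serganova \cite{GS}. Its simple objects $V(\la,\mu)$ are labelled by pairs of strict partitions. The main theorem of \cite{GS} is that this category is Koszul, and it comes with a formula for the Ext-groups between simple objects. The same paper defines the specialization functor $\Gamma_n$ with values in $\q(n)$-modules. It states that $\Gamma_n$ is exact on the subcategory $\Trep^k\q(\infty)$ of modules of degree at most $k$ when $n\gg k$. In contrast with the classical case, the target of $\Gamma_n$ is not semisimple. Its irreducible characters were found by Penkov and Serganova \cite{PS} and by Brundan \cite{B}; see \cite{SZ}, \cite{S3} for later work. We know of no earlier computation of the derived functors of $\Gamma_n$ for general $n$.

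Our aim is to extend the Ext computation of \cite{GS} from rank zero to arbitrary rank. Consider the subalgebra $\q(n)\oplus\cc_n\subset\q(\infty)$, where $\cc_n\simeq\q(\infty)$. If $M$ and $M'$ are simple tensor modules over $\q(\infty)$ and $\cc_n$ respectively, then
$$\Ext^i_{\cc_n}(M',M)$$
is a finite-dimensional $\q(n)$-module. For $n=0$ it is the group computed in \cite{GS}, and for trivial $M'$ it is $R^i\Gamma_nM$. We find its composition multiplicities for all $n$, $i$, $M$ and $M'$ (Theorem \ref{th:ext}).

The central case is Theorem \ref{th:main}. It says that
$$\bigoplus_{i\ge0}R^i\Gamma_nV(\la,\mu)$$
is a multiplicity free $\q(n)$-module. Whether a given simple module occurs, and in which degree, is read off by placing its cap diagram on the weight diagram of $(\la,\mu)$. Unlike in \cite{SSW}, several degrees can contribute. As applications we determine exactly when $\Gamma_nV(\la,\mu)$ vanishes and when the higher derived functors vanish. We also prove that $\Gamma_n$ is exact on $\Trep^k\q(\infty)$ if and only if $k\le 2n+1$. Throughout, composition factors are counted up to change of parity. We do not determine the extensions between them.

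The proof draws on several existing ideas. Our resolution of $V(\la,\mu)$ is a type $Q$ version of the Littlewood complexes of \cite{SSW}, \cite{SS1}. We compare different ranks by means of the Duflo--Serganova functor, as was done for $\mathfrak{gl}(m|n)$ in \cite{EHS}. The reduction to typical weights by translation functors follows the method of \cite{B}, \cite{BS}, \cite{GrS}, and Brundan's character formula is an essential input. Cap diagrams for $\q(n)$ appear in \cite{SZ}, and our rays correspond to the half-arcs of \cite{GSh}. The point which makes the computation possible is that each translation functor we need carries $R^i\Gamma_nV(\la,\mu)$ to a multiple of a single module of the same kind, with the same $i$. Hence no cancellation between degrees has to be analysed.

The paper is arranged as follows. Section 2 recalls the results we use and introduces the diagrams. In Section 3 we construct injective resolutions of the simple objects and reduce the Ext-groups over $\cc_n$ to the derived functors of $\Gamma_n$. Section 4 deals with central characters and translation functors. The main theorems and their consequences are proved in Section 5.

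\section{Preliminaries}

The ground field is $\C$. The spaces $\Hom$ and $\Ext^i$ include elements of both parities, and $\dim$ is the total dimension. In a multiplicity $[M:L]$ we count $L$ and its parity shift $\Pi L$ together. When we speak of copies of a module, some of them may be shifted by $\Pi$.

For a strict partition $\la$ we write $|\la|$ for its size and $l(\la)$ for its number of parts. We let $\delta(\la,\mu)\in\{0,1\}$ be the parity of $l(\la)+l(\mu)$.

\subsection{Schur $Q$-functions}
We refer to \cite[III.8]{M}. Let $\Lambda$ be the real span of the Schur $Q$-functions, with the scalar product for which the functions
$$v_\la=2^{-l(\la)/2}Q_\la$$
are orthonormal. Write $f^\perp$ for the adjoint of multiplication by $f$, and set
$$c^\la_{\alpha\beta}=\langle v_\la,v_\alpha v_\beta\rangle .$$
These are the shifted Littlewood--Richardson coefficients, rescaled by powers of $\sqrt2$. We need the Cauchy identity and the Pieri rule:
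\begin{equation}\label{eq:cauchy}
\sum_\gamma v_\gamma(x)v_\gamma(y)=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j},
\end{equation}
\begin{equation}\label{eq:pieri}
Q_1v_\la=\sum_{\substack{\la'\in\la+\square\\ l(\la')=l(\la)}}2\,v_{\la'}+\sum_{\substack{\la'\in\la+\square\\ l(\la')>l(\la)}}\sqrt2\,v_{\la'} .
\end{equation}
Up to the factor $2^{(l(\alpha)-l(\la))/2}$, the function $v_\alpha^\perp v_\la$ is the generating function $Q_{\la/\alpha}$ of marked shifted tableaux of shape $\la/\alpha$. Therefore
\begin{equation}\label{eq:skew}
v_\alpha^\perp v_\la=0\ \text{ unless }\alpha\subset\la,\qquad v_\alpha^\perp v_{(\alpha,\gamma)}=v_\gamma .
\end{equation}
Here $(\alpha,\gamma)$ is a strict partition consisting of the parts of $\alpha$ followed by the parts of $\gamma$.

\subsection{Category $\Trep\g$}
Let $V$ be the superspace with even basis vectors $e_i$ and odd basis vectors $\bar e_i$, $i\ge1$, and let $W$ be its restricted dual. The Lie superalgebra $\g=\q(\infty)$ has a basis $E_{ij}$, $\bar E_{ij}$, where
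$$E_{ij}:e_j\mapsto e_i,\ \bar e_j\mapsto\bar e_i,\qquad \bar E_{ij}:e_j\mapsto \bar e_i,\ \bar e_j\mapsto e_i,$$
and the other basis vectors are sent to zero. For $n\ge0$ let $\g_n\simeq\q(n)$ be spanned by the elements with $i,j\le n$, and let $\cc_n\simeq\q(\infty)$ be spanned by those with $i,j>n$. Accordingly $V=V_n\oplus\tilde V$ and $W=W_n\oplus\tilde W$. A tilde will always mark the $\cc_n$-version of a $\g$-module. We set
$$T^{p,q}=V^{\otimes p}\otimes W^{\otimes q},\qquad T_n^{p,q}=V_n^{\otimes p}\otimes W_n^{\otimes q}.$$
There are two independent $\g$-invariant functionals on $V\otimes W$, one even and one odd. We call them \emph{contractions}.

The category $\Trep\g$ consists of the integrable $\g$-modules of finite length in which every vector is annihilated by some $\cc_n$. The functor
$$\Gamma_n M=M^{\cc_n}$$
is left exact and takes values in finite-dimensional modules over the supergroup $Q(n)$. We have $\Gamma_nT^{p,q}=T^{p,q}_n$.

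By Sergeev duality \cite{S1}, the module $V^{\otimes p}$ is semisimple. Its simple summands $V(\la)$ are labelled by the strict partitions of $p$, and $\ch V(\la)=2^{\delta(\la,\emptyset)/2}v_\la$. The same holds for the summands $W(\mu)$ of $W^{\otimes q}$. Moreover, for $N\ge p$ the algebra $\End_{\g_N}(V_N^{\otimes p})$ is the Sergeev superalgebra $\HH_p$, which is semisimple of dimension $2^pp!$. We put $\HH_{p,q}=\HH_p\otimes\HH_q$.

We use the following results from Sections 3--5 of \cite{GS}. Part (iv) is Theorem 5.8 there, written in terms of the basis $v_\la$.

\begin{theorem}[\cite{GS}]\label{th:GS}
\begin{enumerate}
\item[(i)] Up to parity, the simple objects of $\Trep\g$ are the modules $V(\la,\mu)$, where $\la,\mu$ are strict partitions. The module $V(\la,\mu)$ is a subquotient of $T^{|\la|,|\mu|}$, and $\dim\End V(\la,\mu)=2^{\delta(\la,\mu)}$.
\item[(ii)] The category is closed under tensor products. The module $T^{p,q}$ is injective and $\End T^{p,q}=\HH_{p,q}$. Up to parity its indecomposable summands are the modules $Z(\la,\mu)=e_{\la,\mu}T^{p,q}$ with $|\la|=p$, $|\mu|=q$, where $e_{\la,\mu}$ is a primitive even idempotent. The socle of $Z(\la,\mu)$ is $V(\la,\mu)$. The product $V(\la)\otimes W(\mu)$ is a sum of two copies of $Z(\la,\mu)$ if $l(\la)$ and $l(\mu)$ are both odd, and is one copy otherwise.
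\item[(iii)] $\Hom_\g(T^{p,q},T^{a,b})=0$ unless $p-a=q-b=k\ge0$. In that case a basis is obtained by choosing $k$ disjoint pairs, each made of a factor $V$ and a factor $W$, applying one of the two contractions to each pair, and composing with a basis element of $\HH_{a,b}$. The socle of $T^{p,q}$ is the common kernel of all contractions.
\item[(iv)] We have
$$\dim\Hom_\g(Z(\la,\mu),Z(\la',\mu'))=2^{(\delta(\la,\mu)+\delta(\la',\mu'))/2}\sum_\gamma c^\la_{\la'\gamma}c^\mu_{\mu'\gamma}.$$
\end{enumerate}
\end{theorem}

\subsection{Weight diagrams and cap diagrams}
The \emph{weight diagram} of $(\la,\mu)$ assigns a symbol to each positive integer $a$, which we call a vertex. The symbol is $>$ if $a$ is a part of $\la$ only, $<$ if it is a part of $\mu$ only, $\times$ if it is a part of both, and $\circ$ otherwise. The symbols $>$ and $<$, together with their positions, form the \emph{core}.

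The simple $Q(n)$-modules $L_n(\nu)$ are labelled by the dominant weights $\nu\in\mathbb Z^n$. These are the weakly decreasing sequences in which only $0$ may be repeated. Let $\nu^+$ be the strict partition formed by the positive entries of $\nu$, and let $\nu^-$ be formed by the absolute values of the negative entries. Let $z(\nu)$ be the number of zero entries and put $h(\nu)=n-z(\nu)$. The weight diagram of $\nu$ is that of $(\nu^+,\nu^-)$, and we write $\delta(\nu)=\delta(\nu^+,\nu^-)$. The highest weight space of $L_n(\nu)$ has dimension $2^{\lceil h(\nu)/2\rceil}$. Two simple $Q(n)$-modules have the same central character if and only if their cores are equal \cite{S2}. For a core $\chi$ we denote by $\pr_\chi$ the projection onto the corresponding generalized central character.

The \emph{cap diagram} of $\nu$ is drawn in three steps.
\begin{enumerate}
\item Going through the symbols $\times$ from right to left, join each of them by a \emph{cap} to the nearest unused $\circ$ on its right.
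\item Attach a \emph{ray} to each of the first $z(\nu)$ remaining symbols $\circ$. Number the rays $1,\dots,z(\nu)$ from left to right.
\item Call the remaining vertices with symbol $\circ$ \emph{free}, and number them $1,2,3,\dots$ from left to right.
\end{enumerate}

\begin{definition}\label{def:fit}
A weight diagram $f$ \emph{fits} $\nu$ if it has the same core as $\nu$ and every cap of $\nu$ has a symbol $\times$ of $f$ at exactly one of its two ends. In this case $\deg_\nu f$ is the sum of the numbers of those free vertices of $\nu$ at which $f$ has the symbol $\times$. No condition is imposed at the rays.
\end{definition}

We apply this terminology to pairs of strict partitions and to dominant weights through their weight diagrams.

For a dominant weight $\kappa$ set
$$P_\kappa=\sum_{w\in S_n/S_\kappa}w\Big(x^\kappa\prod_{\kappa_i>\kappa_j}\frac{x_i+x_j}{x_i-x_j}\Big),\qquad E_\kappa=2^{\lceil h(\kappa)/2\rceil}P_\kappa ,$$
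where $S_\kappa$ is the stabilizer of $\kappa$. The following is the Main Theorem of \cite{B}, stated in terms of diagrams.

\begin{theorem}[\cite{B}]\label{th:brundan}
The $E_\kappa$ form a basis of the character ring of $Q(n)$, and $E_\kappa=\sum_\nu d_{\kappa\nu}\ch L_n(\nu)$. Here $d_{\kappa\nu}=0$ unless $\kappa$ fits $\nu$ and $\deg_\nu\kappa=0$. In that case
$$d_{\kappa\nu}=\prod_j\big(1-(-1)^{z(\nu)-j}\big),$$
where $j$ runs over the numbers of the rays of $\nu$ at which $\kappa$ has the symbol $\times$.
\end{theorem}

After multiplication by a power of $x_1\cdots x_n$, the function $P_\kappa$ becomes a Hall--Littlewood polynomial at $t=-1$. Hence \cite[III, (3.2)]{M} gives
\begin{equation}\label{eq:HL}
(x_1+\dots+x_n)P_\kappa=\sum_{\kappa'}P_{\kappa'} .
\end{equation}
The sum is over the weakly decreasing $\kappa'$ which are obtained by adding $1$ to one entry of $\kappa$, and in which the new entry occurs an odd number of times. All such $\kappa'$ are dominant.

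\section{Injective resolutions in $\Trep\g$}

\subsection{Injectivity of the trivial module}
In \cite{GS} the injectivity of $T^{p,q}$ is deduced from that of $\C$. The proof of the latter uses an estimate for trivial composition factors of highest weight modules \cite[Proposition 2.3(ii)]{GS}. Trivial factors turn out to be frequent in our modules (Example \ref{ex:onerow}), and we prefer not to depend on that estimate. We therefore include a direct proof, which uses only part (i) of Theorem \ref{th:GS}.

\begin{lemma}\label{lem:trivial}
The trivial module is injective in $\Trep\g$.
\end{lemma}

\begin{proof}
We have to split an exact sequence $0\to\C\to X\to M\to0$ with $M$ simple. If $M$ is trivial, then $X$ is annihilated by some $\cc_n$, and hence by the ideal generated by $\cc_n$, which is $\g$. If $M=V(\la,\mu)$ with $|\la|\ne|\mu|$, the grading of $X$ by the sum of the coordinates of a weight gives a splitting. So let $M$ be a nontrivial simple subquotient of $T^{p,p}$.

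For $Y\in\Trep\g$ let $F_n(Y)$ be the space of functionals on $Y$ invariant under the even part $(\cc_n)_{\bar0}\simeq\mathfrak{gl}(\infty)$. Over this Lie algebra $Y$ is a tensor module of finite length, and the trivial module is injective among such modules \cite{DPS}. Thus $F_n$ is an exact functor to finite-dimensional $\g_n$-modules. For $\varphi\in F_n(Y)$ and $y\in Y$ choose $j>N\ge n$ with $\cc_Ny=0$, and put
$$(\mathcal L\varphi)(y)=\varphi(\Omega y),\qquad \Omega=\sum_{i\le N}(E_{ij}E_{ji}+\bar E_{ij}\bar E_{ji}).$$
This does not depend on $j$, since permutations of the indices greater than $N$ fix $\varphi$ and $y$. It does not depend on $N$, since the additional terms annihilate $y$. A direct computation shows that $\Omega$ commutes with $\g_N$. Hence $\mathcal L$ is a $\g_n$-endomorphism of $F_n(Y)$, natural in $Y$. Its generalized kernel $F_n^0(Y)$ is again an exact functor of $Y$. Clearly $\mathcal L$ annihilates the $\g$-invariant functionals.

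We compute $\mathcal L$ on $F_n(T^{p,p})$. By classical invariant theory this space is spanned by products of the following kind. Some factors $V$ are paired with factors $W$, each pair carries an element of $F_0(V\otimes W)$, and each unpaired factor carries an element of $V_n^*$ or $W_n^*$.

On $T_N^{p,p}$ the operators $E_{ji},\bar E_{ji}$ move one factor $V$ to the index $j$. Then $E_{ij},\bar E_{ij}$ either move it back or move a factor $W$ to the index $j$. The terms of the first kind give the scalar $2$ for each factor $V$. The terms of the second kind give, for each factor $V$ and each factor $W$, a $\g_N$-invariant map from $V_N\otimes W_N$ to a trivial module. A product functional vanishes on such a term unless these two factors are paired.

Consequently $\mathcal L$ acts on a product functional as a sum of commuting operators: the scalar $2$ for each unpaired factor $V$, and the operator $\mathcal L$ on $F_0(V\otimes W)$ for each pair. On $F_0(V\otimes W)$ the image of $\mathcal L-2$ lies in the span of the contractions, which is annihilated by $\mathcal L$. So there $\mathcal L$ is diagonalizable with eigenvalues $0$ and $2$, and its kernel is spanned by the contractions. It follows that $F_n^0(T^{p,p})$ consists of $\g$-invariant functionals.

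By exactness the same is true for $F_n^0(M)$, so $F_n^0(M)=0$. Therefore restriction $F_n^0(X)\to F^0_n(\C)=\C$ is an isomorphism of $\g_n$-modules for every $n$. Since $F_0^0(X)\subset F_n^0(X)$, a generator of $F_0^0(X)$ is invariant under every $\g_n$. It splits the sequence.
\end{proof}

\subsection{The Grothendieck ring}
Let $K$ be the Grothendieck ring of $\Trep\g$ with real coefficients, in which we set $[\Pi M]=[M]$. Define linear maps $\mathbf v,\mathbf z:\Lambda\otimes\Lambda\to K$ by
$$\mathbf v(v_\la\otimes v_\mu)=2^{-\delta(\la,\mu)/2}[V(\la,\mu)],\qquad
\mathbf z(v_\la\otimes v_\mu)=2^{-\delta(\la,\mu)/2}[Z(\la,\mu)].$$
The map $\mathbf v$ is bijective. By Sergeev duality and Theorem \ref{th:GS}(ii), $\mathbf z$ is a ring homomorphism, and $[V]=\mathbf z(Q_1\otimes1)$.

\begin{lemma}\label{lem:groth}
The map $\mathbf z$ is bijective, and for $f\in\Lambda\otimes\Lambda$ we have
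\begin{align}
\mathbf v(f)&=\mathbf z\Big(\sum_\gamma(-1)^{|\gamma|}(v_\gamma^\perp\otimes v_\gamma^\perp)f\Big),\label{eq:inverse}\\
[V]\,\mathbf v(f)&=\mathbf v\big((Q_1\otimes1+1\otimes Q_1^\perp)f\big).\label{eq:tensorV}
\end{align}
The formula for $[W]\,\mathbf v(f)$ is obtained by exchanging the two tensor factors.
\end{lemma}

\begin{proof}
We have $[M:V(\la,\mu)]=2^{-\delta(\la,\mu)}\dim\Hom_\g(M,Z(\la,\mu))$. So Theorem \ref{th:GS}(iv) says that $\mathbf z=\mathbf vD$, where $D=\sum_\gamma v_\gamma^\perp\otimes v_\gamma^\perp$. This operator is adjoint to multiplication by the series \eqref{eq:cauchy}, which we denote by $\Psi$. The substitution $y\mapsto-y$ inverts $\Psi$, and this proves \eqref{eq:inverse}.

The operator $Q_1^\perp$ is a derivation, and $(Q_1^\perp\otimes1)\Psi=(1\otimes Q_1)\Psi$ because the $v_\gamma$ are orthonormal. Taking adjoints we get $D(Q_1\otimes1)=(Q_1\otimes1+1\otimes Q_1^\perp)D$. Since $[V]\,\mathbf v(f)=\mathbf v\big(D(Q_1\otimes 1)D^{-1}f\big)$, we obtain \eqref{eq:tensorV}.
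\end{proof}

\subsection{Resolutions of simple modules}
Let $O=(V\otimes W)/\g(V\otimes W)$. This is a trivial module of dimension $1|1$, dual to the span of the contractions. A \emph{matching} $m$ is a set of disjoint pairs, each made of a factor $V$ and a factor $W$ of $T^{p,q}$. Let $T(m)$ be the quotient of $T^{p,q}$ in which $V\otimes W$ is replaced by $O$ for every pair in $m$. For $m\subset m'$ we have an even surjection $T(m)\to T(m')$. Put
$$J^i(p,q)=\bigoplus_{|m|=i}T(m)\otimes\det m ,$$
where $\det m$ is the top exterior power of the even vector space with basis $m$. The differential is the sum, over all pairs $x$ that can be added to $m$, of the surjection $T(m)\to T(m\cup\{x\})$ tensored with exterior multiplication by $x$. The action of $\HH_{p,q}$ on $T^{p,q}$ induces an action on the complex $J^\bullet(p,q)$. For $|\la|=p$ and $|\mu|=q$ we set
$$I^\bullet(\la,\mu)=e_{\la,\mu}J^\bullet(p,q).$$

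\begin{proposition}\label{prop:resolution}
The complex $J^\bullet(p,q)$ is an injective resolution of $\soc T^{p,q}$, and $I^\bullet(\la,\mu)$ is an injective resolution of $V(\la,\mu)$. The multiplicity of $Z(\la',\mu')$ as a summand of $I^i(\la,\mu)$ equals
\begin{equation}\label{eq:terms}
2^{(\delta(\la,\mu)-\delta(\la',\mu'))/2}\sum_{|\gamma|=i}c^\la_{\la'\gamma}c^\mu_{\mu'\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
The terms are injective, and $H^0(J^\bullet)=\soc T^{p,q}$ by Theorem \ref{th:GS}(iii). The same statement shows that $\Hom_\g(J^\bullet,T^{a,b})=0$ unless $p-a=q-b=k\ge0$, and that in this case
$$\Hom_\g(T(m),T^{a,b})=\bigoplus_{m'\supset m,\ |m'|=k}\Hom_\g(T(m'),T^{a,b}).$$
Hence $\Hom_\g(J^\bullet,T^{a,b})$ is the direct sum, over the matchings $m'$ of size $k$, of $\Hom_\g(T(m'),T^{a,b})$ tensored with the augmented chain complex of the simplex with vertex set $m'$. It is exact for $k>0$, and it is concentrated in degree $0$ for $k=0$. The modules $T^{a,b}$ are injective and cogenerate the category. Therefore $H^i(J^\bullet)=0$ for $i>0$.

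All summands $Z(\la',\mu')$ of $I^i(\la,\mu)$ have $|\la'|=p-i$. Thus there is no cancellation in the identity $[V(\la,\mu)]=\sum_i(-1)^i[I^i(\la,\mu)]$, and \eqref{eq:terms} follows from \eqref{eq:inverse}.
\end{proof}

In particular,
\begin{equation}\label{eq:koszul}
\Ext^i_\g(V(\la',\mu'),V(\la,\mu))\neq0\ \Longrightarrow\ |\la|-|\la'|=|\mu|-|\mu'|=i ,
\end{equation}
which gives another proof of the Koszulity of $\Trep\g$.

\subsection{Restriction to $\cc_n$}
As a $\cc_n$-module, $T^{p,q}$ is a finite direct sum of copies of the modules $\tilde T^{a,b}$. So restriction sends $\Trep\g$ to $\Trep\cc_n$ and preserves injectives. We write $\Ext_{\cc_n}$ for the Ext-groups in $\Trep\cc_n$. For $M\in\Trep\g$ and $M'\in\Trep\cc_n$ the groups $\Ext^i_{\cc_n}(M',M)$ are $\g_n$-modules, and $\Ext^i_{\cc_n}(\C,M)=R^i\Gamma_nM$.

\begin{proposition}\label{prop:branch}
The $\g_n$-module $\Ext^i_{\cc_n}(\tilde V(\la',\mu'),V(\la,\mu))$ is the direct sum, over all pairs of strict partitions $(\alpha,\beta)$, of
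$$2^{(\delta(\la,\mu)+\delta(\la',\mu')-\delta(\alpha,\beta))/2}\,c^\la_{\la'\alpha}c^\mu_{\mu'\beta}$$
copies of $R^i\Gamma_nV(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Let $p,q,r,s$ be the sizes of $\la,\mu,\la',\mu'$, and let $S=\soc\tilde T^{r,s}$. By Theorem \ref{th:GS}(ii), $\Hom_{\cc_n}(S,\tilde T^{a,b})$ equals $\HH_{r,s}$ if $(a,b)=(r,s)$ and is zero otherwise. In particular both sides vanish unless $r\le p$ and $s\le q$, which we now assume. Put $\HH=\HH_{p-r,q-s}$.

Decompose each unmatched factor of $T(m)$ as $V_n\oplus\tilde V$ or $W_n\oplus\tilde W$. Then $\Hom_{\cc_n}(S,T(m))$ becomes a direct sum over the choices of $r$ unmatched factors $V$ and $s$ unmatched factors $W$ which receive $S$. A contraction of two chosen factors annihilates $S$. A contraction of a chosen factor with a factor that is not chosen is zero, because $\tilde V\perp W_n$ and $V_n\perp\tilde W$. So the differential does not involve the chosen factors, and we obtain an isomorphism of complexes
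$$\Hom_{\cc_n}(S,J^\bullet(p,q))\simeq\HH_{p,q}\otimes_{\HH}\Gamma_nJ^\bullet(p-r,q-s).$$
It commutes with $\g_n$, with the left action of $\HH_{p,q}$ and with the right action of $\HH_{r,s}$.

Apply the idempotents and set $X=e_{\la,\mu}\HH_{p,q}e_{\la',\mu'}$. We get
$$\Hom_{\cc_n}(\tilde V(\la',\mu'),I^\bullet(\la,\mu))\simeq\Gamma_n\big(X\otimes_\HH J^\bullet(p-r,q-s)\big).$$
Since $\HH$ is semisimple, the complex in parentheses is an injective resolution of the semisimple module $Y=X\otimes_\HH\soc T^{p-r,q-s}$. It remains to decompose $Y$. For $|\alpha|=p-r$ and $|\beta|=q-s$ we have
\begin{align*}
\dim\Hom_\g(V(\alpha,\beta),Y)&=\dim Xe_{\alpha,\beta}=\dim\Hom_\g(Z(\la',\mu')\otimes Z(\alpha,\beta),Z(\la,\mu))\\
&=2^{(\delta(\la,\mu)+\delta(\la',\mu')+\delta(\alpha,\beta))/2}\,c^\la_{\la'\alpha}c^\mu_{\mu'\beta},
\end{align*}
where the last equality holds because $\mathbf z$ is a ring isomorphism. Division by $\dim\End V(\alpha,\beta)$ gives the stated multiplicity.
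\end{proof}

\section{Central characters and translation functors}

\subsection{Central characters of $R^i\Gamma_nV(\la,\mu)$}
Let $N=n+2r$. Choose an odd $x\in\g_N\cap\cc_n$ with $[x,x]=0$ whose matrix block has rank $r$. The Duflo--Serganova functor $\DS_xM=\ker x/\operatorname{im}x$ is an additive tensor functor from $\g_N$-modules to $\g_n$-modules, which sends $V_N$ to $V_n$ and $W_N$ to $W_n$. A central element $u\in U(\g_N)$ acts on $\DS_xM$ as a central element $\eta(u)\in U(\g_n)$. The pullback along $\eta$ of the central character of $\g_n$ with a given core is the central character of $\g_N$ with the same core. See \cite[\S3.2--3.3]{GSh} and the references there.

\begin{proposition}\label{prop:central}
If $L_n(\nu)$ is a composition factor of $R^i\Gamma_nV(\la,\mu)$, then $\nu$ and $(\la,\mu)$ have the same core.
\end{proposition}

\begin{proof}
Let $p=|\la|$, $q=|\mu|$, $I^\bullet=I^\bullet(\la,\mu)$. Choose $N=n+2r\ge p+q$ and put $C^\bullet=\Gamma_NI^\bullet$. Let $\kappa$ be the dominant weight of $\g_N$ with $(\kappa^+,\kappa^-)=(\la,\mu)$, and let $\chi_\kappa$ be its central character. Let $u\in U(\g_N)$ be an even central element. We first show that the endomorphism $f=u-\chi_\kappa(u)$ of $C^\bullet$ is homotopic to zero.

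For $k\le N$ the restriction map $\Hom_\g(T^{k,k},\C)\to\Hom_{\g_N}(T_N^{k,k},\C)$ is bijective. Indeed, by Theorem \ref{th:GS}(iii) and Sergeev duality, the complete contractions form a basis of both spaces. Hence for $(a,b)=(p-i,q-i)$, $i\geq 0$, we have isomorphisms of complexes
$$\Hom_{\g_N}(C^\bullet,T_N^{a,b})\simeq\Hom_{\g_N}(C^\bullet\otimes T_N^{b,a},\C)\simeq\Hom_\g(I^\bullet\otimes T^{b,a},\C).$$
The last complex is exact in all nonzero degrees, by Proposition \ref{prop:resolution} and Lemma \ref{lem:trivial}. Since $C^i$ is a summand of a sum of copies of $T_N^{a,b}$, we conclude:
\begin{equation}\label{eq:lift}
\text{if } i\ge1 \text{ and } \varphi\in\End_{\g_N}(C^i) \text{ satisfies } \varphi d^{i-1}=0, \text{ then } \varphi \text{ factors through } d^i.
\end{equation}

The same description by complete contractions shows that $\End_{\g_N}(T_N^{p,q})$ is spanned by $\HH_{p,q}$ and by maps which factor through a contraction. Therefore $f^0=c+h^1d^0$ for some even $h^1:C^1\to C^0$ and some even $c\in e_{\la,\mu}\HH_{p,q}e_{\la,\mu}$. The idempotent is primitive, so $c$ is a scalar. The module $C^0=\Gamma_NZ(\la,\mu)$ contains a highest weight vector of weight $\kappa$. This vector is annihilated by $f^0$. It is also annihilated by $d^0$, since $\kappa$ is not a weight of $T_N^{p-1,q-1}$. Thus $c=0$.

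Suppose that $i\ge1$ and $f^{i-1}=d^{i-2}h^{i-1}+h^id^{i-1}$. Then $(f^i-d^{i-1}h^i)d^{i-1}=0$, and \eqref{eq:lift} provides $h^{i+1}$ with $f^i=d^{i-1}h^i+h^{i+1}d^i$. This constructs the homotopy.

For an injective $I\in\Trep\g$, the inclusion $\Gamma_nI\subset\Gamma_NI$ induces a natural map $\Gamma_nI\to\DS_x\Gamma_NI$. It is an isomorphism for $I=T^{a,b}$, and hence for all injective $I$. So $\DS_xC^\bullet\simeq\Gamma_nI^\bullet$. Applying $\DS_x$ to the homotopy, we see that $\eta(u)$ acts on $R^i\Gamma_nV(\la,\mu)$ by the scalar $\chi_\kappa(u)$. Hence the central character of $L_n(\nu)$ pulls back to $\chi_\kappa$, and the cores coincide.
\end{proof}

\subsection{Elementary moves}
We use four moves on weight diagrams. Each has a source core $\chi$, a target core $\chi'$ and an attached module $U$. It turns a diagram $f$ with core $\chi$ into a diagram $f'$ with core $\chi'$, and it changes only the vertices shown.
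$$
\begin{array}{c|c|l|c}
\text{move}&\text{vertices}&\hfil f\mapsto f'&U\\ \hline
(\mathrm S)&a,\,a+1&(>,\circ)\mapsto(\circ,>),\quad(>,\times)\mapsto(\times,>)&V\\
(\mathrm S^*)&a,\,a+1&(<,\circ)\mapsto(\circ,<),\quad(<,\times)\mapsto(\times,<)&W\\
(\mathrm C)&a,\,a+1&(\times,\circ)\mapsto(<,>),\quad(\circ,\times)\mapsto(<,>)&V\\
(\mathrm R)&1&(\circ)\mapsto(>),\quad(\times)\mapsto(>)&V
\end{array}
$$
For the move (C) the diagram $f'$ is undefined if $f$ has $(\times,\times)$ or $(\circ,\circ)$ at $a,a+1$. To each move we attach the exact functor
$$\Theta M=\pr_{\chi'}(M\otimes U_n)$$
on $Q(n)$-modules with core $\chi$, and a number $m$. We set $m=1$ for the move (R) when $\chi$ has an even number of symbols, and $m=2$ in all other cases.

To keep track of cores, attach to $(\la,\mu)$ the formal sum $\sum_i\epsilon_{\la_i}-\sum_i\epsilon_{\mu_i}$, where $\epsilon_0=0$ and the $\epsilon_a$, $a\ge1$, are independent. This sum carries the same information as the core. The moves (S) and (C) add $\epsilon_{a+1}-\epsilon_a$ to it. So does (R), if we put $a=0$. Among the operations of adding a box to $\la$ or removing a box from $\mu$, only two can have this effect:
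\begin{equation}\label{eq:twoways}
\text{replacing } a \text{ by } a+1 \text{ in }\la,\qquad\text{replacing } a+1 \text{ by } a \text{ in }\mu.
\end{equation}
If $f'$ is defined, exactly one of them produces a pair of strict partitions, and this pair has diagram $f'$. If $f'$ is undefined, neither does.

\begin{lemma}\label{lem:transl1}
Let $(\la,\mu)$ have diagram $f$ with core $\chi$. If $f'$ is the diagram of $(\la',\mu')$, then $\Theta R^i\Gamma_nV(\la,\mu)$ is a direct sum of $m$ copies of $R^i\Gamma_nV(\la',\mu')$. If $f'$ is undefined, then $\Theta R^i\Gamma_nV(\la,\mu)=0$.
\end{lemma}

\begin{proof}
By symmetry we may assume $U=V$. Let $M=V(\la,\mu)\otimes V$. The complex $I^\bullet(\la,\mu)\otimes V$ is an injective resolution of $M$, and $\Gamma_n(I\otimes V)=\Gamma_nI\otimes V_n$ for injective $I$. Hence
$$\Theta R^i\Gamma_nV(\la,\mu)\simeq\pr_{\chi'}R^i\Gamma_nM .$$

By \eqref{eq:tensorV}, the composition factors of $M$ are obtained by adding a box to $\la$ or by removing a box from $\mu$. By \eqref{eq:koszul}, those of the first kind form a semisimple submodule $M_1$, and $M/M_1$ is semisimple. By \eqref{eq:twoways}, the only factor with core $\chi'$ is $V(\la',\mu')$, and there is none if $f'$ is undefined. By \eqref{eq:pieri} and \eqref{eq:tensorV}, its multiplicity is $2$ for (S) and (C), and it is $2^{(1+\delta(\la,\mu)-\delta(\la',\mu'))/2}$ for (R). Since $\delta(\la,\mu)$ is the parity of the number of core symbols, this multiplicity equals $m$.

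All copies of $V(\la',\mu')$ lie in one of the two layers $M_1$, $M/M_1$. By Proposition \ref{prop:central}, the functors $\pr_{\chi'}R^j\Gamma_n$, $j\ge0$, vanish on all other composition factors. The statement follows from the long exact sequence for $M_1\subset M$.
\end{proof}

Let $\nu$ be a dominant weight of $\g_n$ with core $\chi$. We say that a move is \emph{allowed for} $\nu$ in the following cases:
\begin{itemize}
\item it is (S) or $(\mathrm S^*)$;
\item it is (C), and a cap of $\nu$ joins $a$ to $a+1$;
\item it is (R), and $\nu$ has a ray at the vertex $1$.
\end{itemize}
Then the new diagram belongs to a dominant weight $\nu'$ of $\g_n$. The cap diagram of $\nu'$ is obtained from that of $\nu$ by moving a core symbol past its neighbour, by erasing the cap, or by erasing the first ray, respectively. In the last case $z(\nu')=z(\nu)-1$, and otherwise $z(\nu')=z(\nu)$. The free vertices keep their numbers. So for every diagram $f$ with core $\chi$ we have
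\begin{equation}\label{eq:invariance}
f\text{ fits }\nu\iff f'\text{ is defined and fits }\nu',\qquad\text{and then }\deg_\nu f=\deg_{\nu'}f' .
\end{equation}

\begin{lemma}\label{lem:transl2}
If a move is allowed for $\nu$, then for every finite-dimensional $Q(n)$-module $M$ with core $\chi$ we have
$$[\Theta M:L_n(\nu')]=m\,[M:L_n(\nu)].$$
\end{lemma}

\begin{proof}
By duality we may assume $U=V$. Both sides are additive in $M$, so by Theorem \ref{th:brundan} it suffices to prove that $[\Theta E_\kappa:L_n(\nu')]=m\,d_{\kappa\nu}$ for all dominant $\kappa$ with core $\chi$. We compute $\Theta E_\kappa$ from \eqref{eq:HL}, using $\ch V_n=2(x_1+\dots+x_n)$. Only the changes of an entry $a\mapsto a+1$ and $-a-1\mapsto-a$ lead to the core $\chi'$.

For (S) and (C) we get $\Theta E_\kappa=2E_{\kappa'}$ if $\kappa'$ is defined, and $\Theta E_\kappa=0$ otherwise. By \eqref{eq:invariance} and Theorem \ref{th:brundan}, $d_{\kappa\nu}=d_{\kappa'\nu'}$ in the first case and $d_{\kappa\nu}=0$ in the second. This is the required identity.

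Now consider (R) and put $z=z(\nu)$. Since $\kappa$ and $\nu$ have the same core, $z(\kappa)\equiv z\pmod 2$. Also $h(\kappa)$ is congruent modulo $2$ to the number of core symbols. For $j\ge2$ the $j$-th ray of $\nu$ is the $(j-1)$-th ray of $\nu'$, and the corresponding factors in Theorem \ref{th:brundan} are equal. There are three cases.

Suppose that $\kappa$ has $\times$ at the vertex $1$. The entry $-1$ becomes $0$, which then occurs $z(\kappa)+1$ times. So $\Theta E_\kappa=m(1+(-1)^z)E_{\kappa'}$. The first ray contributes the factor $1+(-1)^z$ to $d_{\kappa\nu}$, so $d_{\kappa\nu}=(1+(-1)^z)d_{\kappa'\nu'}$.

Suppose that $\kappa$ has $\circ$ at the vertex $1$ and $z(\kappa)>0$. Then $\Theta E_\kappa=mE_{\kappa'}$ and $d_{\kappa\nu}=d_{\kappa'\nu'}$.

Suppose that $\kappa$ has $\circ$ at the vertex $1$ and $z(\kappa)=0$. Then $\Theta E_\kappa=0$ and $z$ is even. If $d_{\kappa\nu}$ were nonzero, $\kappa$ would have $\times$ at exactly $z/2$ rays of $\nu$, all with odd numbers. One of them would be the first ray, which is at the vertex $1$. Hence $d_{\kappa\nu}=0$.
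\end{proof}

\section{Derived functors of $\Gamma_n$}

\subsection{Composition factors}
We start with a case which can be read off from the resolution.

\begin{lemma}\label{lem:base}
Let $\nu$ be a dominant weight of $\g_n$ whose core has $n$ symbols, and put $\alpha=\nu^+$, $\beta=\nu^-$. Let $\gamma$ be a strict partition all of whose parts are smaller than all parts of $\alpha$ and $\beta$. Put $\la=(\alpha,\gamma)$ and $\mu=(\beta,\gamma)$. Then $[R^i\Gamma_nV(\la,\mu):L_n(\nu)]$ equals $1$ for $i=|\gamma|$ and $0$ for all other $i$.
\end{lemma}

\begin{proof}
Let $Z(\la',\mu')$ be a summand of some $I^i(\la,\mu)$. Then $\la'\subset\la$ and $\mu'\subset\mu$ by \eqref{eq:terms} and \eqref{eq:skew}. Assume that $\nu$ is a weight of $\Gamma_nZ(\la',\mu')$. Then $\nu=\xi-\zeta$, where $\xi$ is a weight of $\Gamma_nV(\la')$ and $\zeta$ is a weight of $\Gamma_nV(\mu')$. Both have nonnegative coordinates.

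Put $k=l(\alpha)$, so that $l(\beta)=n-k$. The sum of any $k$ coordinates of $\xi$ is at most $\la'_1+\dots+\la'_k$. Therefore
$$|\alpha|=\sum_{j\le k}(\xi_j-\zeta_j)\le\sum_{j\le k}\xi_j\le\la'_1+\dots+\la'_k\le|\alpha| .$$
Hence $\zeta_j=0$ and $\la'_j=\alpha_j$ for $j\le k$. In the same way $\xi_j=0$ for $j>k$, and $\mu'_j=\beta_j$ for $j\le n-k$. It follows that $|\la'|=|\alpha|$ and $|\mu'|=|\beta|$, so $(\la',\mu')=(\alpha,\beta)$.

By \eqref{eq:terms} and \eqref{eq:skew}, the module $Z(\alpha,\beta)$ occurs in $I^\bullet(\la,\mu)$ exactly once, namely in degree $|\gamma|$. The weight $\nu$ is the highest weight of $\Gamma_nZ(\alpha,\beta)$, and by Theorem \ref{th:GS}(ii) its weight space has dimension $2^{\lceil n/2\rceil}$. So $[\Gamma_nZ(\alpha,\beta):L_n(\nu)]=1$. Thus $L_n(\nu)$ occurs exactly once in the whole complex $\Gamma_nI^\bullet(\la,\mu)$, in degree $|\gamma|$, and it survives in cohomology.
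\end{proof}

\begin{theorem}\label{th:main}
For all $n,i\ge0$, all strict partitions $\la,\mu$ and all dominant weights $\nu$ of $\q(n)$,
$$[R^i\Gamma_nV(\la,\mu):L_n(\nu)]=\begin{cases}1&\text{if }(\la,\mu)\text{ fits }\nu\text{ and }\deg_\nu(\la,\mu)=i,\\ 0&\text{otherwise.}\end{cases}$$
In particular, $\bigoplus_iR^i\Gamma_nV(\la,\mu)$ is multiplicity free.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:central} we may assume that $\nu$ and $(\la,\mu)$ have the same core. Let $t\le n$ be the number of its symbols. Consider a move allowed for $\nu$. By Lemmas \ref{lem:transl1} and \ref{lem:transl2},
$$[R^i\Gamma_nV(\la,\mu):L_n(\nu)]=[R^i\Gamma_nV(\la',\mu'):L_n(\nu')],$$
where the right side is read as $0$ if $(\la',\mu')$ is undefined. By \eqref{eq:invariance}, the right side of the asserted formula behaves in the same way. So we may replace our data by their images under any allowed move.

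We use descending induction on $t$. The moves (S) and $(\mathrm S^*)$ preserve $t$, and they do not change the diagrams obtained by deleting the core symbols. Applying them repeatedly, we can place all core symbols to the right of all symbols $\times$ of both diagrams, and to the right of all caps and rays of $\nu$.

If $\nu$ has a cap, then the cap at its rightmost $\times$ now joins two adjacent vertices. The move (C) is allowed there, and it increases $t$ by $2$. If $\nu$ has no caps and $z(\nu)>0$, then there is a ray at the vertex $1$. The move (R) is allowed, and it increases $t$ by $1$.

In the remaining case $t=n$, and we are in the situation of Lemma \ref{lem:base}, with $\gamma$ formed by the common parts of $\la$ and $\mu$. All vertices outside the core are free, so $(\la,\mu)$ fits $\nu$ and $\deg_\nu(\la,\mu)=|\gamma|$. The lemma gives the statement.
\end{proof}

\begin{theorem}\label{th:ext}
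For all $n,i\ge0$, all strict partitions $\la,\mu,\la',\mu'$ and all dominant weights $\nu$ of $\q(n)$,
$$\big[\Ext^i_{\cc_n}(\tilde V(\la',\mu'),V(\la,\mu)):L_n(\nu)\big]=2^{(\delta(\la,\mu)+\delta(\la',\mu')-\delta(\nu))/2}\sum_{(\alpha,\beta)}c^\la_{\la'\alpha}c^\mu_{\mu'\beta},$$
where the sum is over the pairs $(\alpha,\beta)$ which fit $\nu$ and satisfy $\deg_\nu(\alpha,\beta)=i$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:branch} with Theorem \ref{th:main}, and note that $\delta(\alpha,\beta)=\delta(\nu)$ whenever $(\alpha,\beta)$ fits $\nu$.
\end{proof}

For $n=0$ there is only one weight $\nu$, and all its vertices are free. The pairs which fit it are the pairs $(\gamma,\gamma)$, and their degree is $|\gamma|$. So Theorem \ref{th:ext} becomes
$$\dim\Ext^i_\g(V(\la',\mu'),V(\la,\mu))=2^{(\delta(\la,\mu)+\delta(\la',\mu'))/2}\sum_{|\gamma|=i}c^\la_{\la'\gamma}c^\mu_{\mu'\gamma}.$$
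This is the Koszulity theorem together with the Ext formula of \cite[Section 6]{GS}, with the two parities counted together.

\begin{example}\label{ex:onerow}
Let $\la=\mu=(a)$ with $a\ge1$. For every $n$ the trivial module occurs in degree $\max(0,a-n)$. For $n\le1$ there are no other factors. For $n\ge2$ the other factors are $L_n(a,0,\dots,0,-a)$ and, if $a\ge2$, also $L_n(a-1,0,\dots,0,1-a)$. Both lie in degree $0$. For $a=1$ these are the composition factors of $\mathfrak{sq}(n)$.
\end{example}

\begin{example}
Let $n=2$ and $\la=\mu=(5,2)$. Then $R^2\Gamma_2V(\la,\mu)$ has the factors $L_2(4,-4)$ and $L_2(5,-5)$, while $R^3\Gamma_2V(\la,\mu)$ has the factors $L_2(0,0)$, $L_2(1,-1)$ and $L_2(2,-2)$. All other derived functors vanish. So, in contrast with \cite{SSW}, the cohomology need not be concentrated in one degree, and it need not be simple in a given degree.
\end{example}

\subsection{Vanishing and exactness}
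Let $t$ be the number of core symbols of $(\la,\mu)$. Delete these symbols from the weight diagram and renumber the vertices. Let $\gamma_1>\dots>\gamma_r$ be the new positions of the symbols $\times$. Put $\gamma_{r+1}=0$ and
$$a_j=\gamma_j+2(j-1)+t,\qquad 1\le j\le r+1 .$$

\begin{corollary}\label{cor:vanishing}
\begin{enumerate}
\item[(i)] $R^i\Gamma_nV(\la,\mu)=0$ for all $i\geq0$ if and only if $t>n$.
\item[(ii)] $\Gamma_nV(\la,\mu)\ne0$ if and only if $a_j\le n$ for some $j\le r+1$.
\item[(iii)] Let $t\le n$. Then $R^i\Gamma_nV(\la,\mu)=0$ for all $i>0$ if and only if $a_j\le n$ for all $j\le r$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $t>n$, no dominant weight of $\g_n$ has the required core. Let $t\le n$. We work with the renumbered diagram. Suppose that $(\la,\mu)$ fits $\nu$, and that $\nu$ has $c$ caps. Then $z(\nu)=n-t-2c$. Let $s$ be a vertex which is not an end of a cap. It does not lie under a cap. If there are $c'$ caps to its right, then $s$ is the $(s-2(c-c'))$-th vertex that is not an end of a cap. Hence
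\begin{equation}\label{eq:free}
s\text{ is free}\iff s+2c'+t>n .
\end{equation}
For $s=\gamma_j$ we have $c'\le j-1$, with equality if $\gamma_1,\dots,\gamma_{j-1}$ are all ends of caps.

If $2(j-1)\le n-t$, let $\nu^{(j)}$ be the dominant weight with the given core whose symbols $\times$ are at $\gamma_1,\dots,\gamma_{j-1}$. Then $(\la,\mu)$ fits $\nu^{(j)}$, and all caps of $\nu^{(j)}$ lie to the right of $\gamma_j$. The weight $\nu^{(1)}$ always exists, which proves (i).

If $a_j\le n$, then $\nu^{(j)}$ exists and $\deg_{\nu^{(j)}}(\la,\mu)=0$ by \eqref{eq:free}. Conversely, let $\deg_\nu(\la,\mu)=0$. If all of $\gamma_1,\dots,\gamma_r$ are ends of caps, then $a_{r+1}\le n$. Otherwise let $\gamma_j$ be the largest one which is not. Then $a_j\le n$ by \eqref{eq:free}. This proves (ii).

If $a_j\le n$ for all $j\le r$, then by \eqref{eq:free} no $\gamma_j$ can be free, so all degrees are zero. Otherwise take the least $j\le r$ with $a_j>n$. If $j>1$, then $a_{j-1}\le n$ and $\gamma_{j-1}\ge2$, so $2(j-1)\le n-t$. Thus $\nu^{(j)}$ exists, and $\gamma_j$ is free for it by \eqref{eq:free}. Hence $L_n(\nu^{(j)})$ occurs in positive degree. This proves (iii).
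\end{proof}

Let $\Trep^k\g$ be the full subcategory of modules all of whose composition factors $V(\la,\mu)$ satisfy $|\la|+|\mu|\le k$. Our last result gives the optimal form of \cite[Lemma 4.3]{GS}.

\begin{theorem}\label{th:exact}
The functor $\Gamma_n$ is exact on $\Trep^k\g$ if and only if $k\le2n+1$.
\end{theorem}

\begin{proof}
If $V(\la,\mu)$ belongs to $\Trep^k\g$, then so do all terms of $I^\bullet(\la,\mu)$. Hence $\Gamma_n$ is exact on $\Trep^k\g$ if and only if its higher derived functors vanish on the simple objects of this subcategory. By Example \ref{ex:onerow} we have $R^1\Gamma_nV((n+1),(n+1))\ne0$. So exactness fails for $k\ge2n+2$.

Conversely, let $R^i\Gamma_nV(\la,\mu)\ne0$ for some $i>0$. By Corollary \ref{cor:vanishing} we have $a_j\ge n+1$ for some $j\le r$. Let $t_1$ be the number of core symbols to the left of the rightmost $\times$. Since $\gamma_1,\dots,\gamma_{j-1}\ge2$, the common parts of $\la$ and $\mu$ add up to at least
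$$\gamma_1+\dots+\gamma_j+t_1\ge\gamma_j+2(j-1)+t_1 .$$
Each of the other $t-t_1$ core symbols is at a position at least $2$. Therefore
$$|\la|+|\mu|\ge2\big(\gamma_j+2(j-1)+t_1\big)+2(t-t_1)=2a_j\ge2n+2 .\qedhere$$
\end{proof}

\end{document}
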